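# Spatial populations with seed-bank: the finite-systems scheme for all growth rates of the seed-bank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider interacting Fisher-Wright diffusions with seed-bank on a large finite group, with the seed-bank truncated at depth $M_n$. Greven and den Hollander identified the scaling limit of the type density when $M_n$ grows slowly, and left open the scaling limits for faster growth. We identify the limit for every growth rate, every tail exponent $\gamma\in(0,1]$ of the wake-up time, and every Lipschitz diffusion function.

For $\gamma\in(\frac12,1)$, at the crossover and beyond, the active density converges to the solution of a singular stochastic Volterra equation, for which we prove uniqueness in law. For fast growth, the total density fixates along a universal continuous martingale. Neither limit is a jump process, contrary to what was conjectured. At $\gamma=\frac12$ the diffusion function undergoes a second renormalisation, given by a nonlinear heat equation.

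## 1 Introduction

Section 1.1 describes our findings, Section 1.2 defines the model, and Section 1.3 discusses earlier work.

### 1.1 Goal

Greven and den Hollander [GH23] compare two time scales. The deepest seed-bank wakes up on scale $\beta_n^*$, and two active lineages coalesce on scale $\beta_n^{**}$. For $\beta_n^*\ll\beta_n^{**}$ they obtain a renormalised diffusion as the limit of the density. For $\beta_n^*\gg\beta_n^{**}$ they describe the system before, between and after the two scales.

They ask what happens on these scales, how long fixation takes, and what happens when $\beta_n^*\asymp\beta_n^{**}$ [GH23, Section 2.6, Problems (A)–(C)]. Section numbers refer to the arXiv version of September 2022. We answer all three questions.

- At all large times the system is locally in the equilibrium of the infinite system indexed by the current *active* density.
- Until it clusters, the active density solves a Volterra equation, which is a diffusion equation for slow growth. The exception is $\gamma=\frac12$ with an exponentially deep seed-bank, which we treat separately.
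- For fast growth, the motion of the total density after partial clustering depends on neither the migration nor the resampling. It is a Fisher-Wright diffusion for $\gamma=\frac12$, a continuous martingale for $\gamma\in(\frac12,1)$, and a jump process in logarithmic time for $\gamma=1$.

### 1.2 Migration, resampling and seed-bank

Let $\mathbb G$ be a countably infinite Abelian group. Let $a$ be an irreducible translation invariant kernel on $\mathbb G$ with finite total rate. Let $K_m,e_m>0$ satisfy $\sup_m e_m<\infty$ and $\sum_mK_me_m<\infty$. Let $\mathcal G$ be the class of Lipschitz functions on $[0,1]$ that are positive on $(0,1)$ and vanish at $0$ and $1$. For $g\in\mathcal G$, the system

$$
\begin{aligned}
dx_i&=\sum_ja(i,j)(x_j-x_i)\,dt+\sum_mK_me_m(y_{i,m}-x_i)\,dt+\sqrt{g(x_i)}\,dw_i,\\
dy_{i,m}&=e_m(x_i-y_{i,m})\,dt
\end{aligned}\tag{1.1}
$$

has a unique strong solution with components in $[0,1]$ [GHO22].

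Write $z_{(i,A)}=x_i$ and $z_{(i,D_m)}=y_{i,m}$. The drift in (1.1) is $Qz$, where $Q$ generates a Markov chain called a *lineage*. Its second coordinate is the *colour chain*, which jumps $A\to D_m$ at rate $K_me_m$ and back at rate $e_m$. Put $P_t=e^{tQ}$, $o=(0,A)$ and $P_t(o,i)=P_t(o,(i,A))$.

Let $\nu_\theta$ be the limit law of (1.1) started from the constant configuration $\theta$ (its existence is reproved in Section 3.3). The renormalised diffusion function is

$$h(\theta)=(\mathcal Fg)(\theta)=\mathbb E_{\nu_\theta}[g(x_0)].$$

Put $\rho=\sum_mK_m$. Whenever $\gamma$ appears, we assume as in [GH23] that

$$K_m\sim c_Km^{-\alpha},\qquad e_m\sim c_em^{-\beta},\qquad \alpha\le1<\alpha+\beta,\qquad\gamma=\frac{\alpha+\beta-1}{\beta}.$$

### 1.3 Earlier work

The finite-systems scheme is due to Cox and Greven [CG90]. Cox, Greven and Shiga [CGS95] established it for interacting diffusions. Coupling by common noise is taken from [CGS95, GHO22]. For the Volterra form of seed-bank diffusions, see [J23].

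When $h$ is a multiple of $x(1-x)$, our Volterra limit is the Jacobi Volterra process of [ACPPS24], where uniqueness is proved through moments. Hamaguchi [Ha23] treats non-degenerate coefficients. Pathwise uniqueness fails for square-root coefficients [Hu26, XZ26].

Our uniqueness proof uses approximation by sums of exponentials, as in [AE19], and the convex comparison of Cox, Fleischmann and Greven [CFG96]. The closest precedent is due to Li, Xiong and Yang [LXY26]. They use such a comparison with smooth finite-dimensional diffusions to prove uniqueness in law for heat equations with noise coefficient $\sqrt{uG}$, $G>0$. We close the comparison in a different way, and allow $h$ to vanish to any order at the boundary.

The equation in Theorem 2.4 is the decoupling flow found by Dunlap and Gu [DG22] and studied by Dunlap and Graham [DGr23] for the two-dimensional stochastic heat equation. Duality between infinite resampling rate and instantaneous coalescence appears in [EF96].

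**Outline.** Section 2 states the results. Section 3 contains preparations and Sections 4–6 contain the proofs. Two appendices collect estimates on lineages.

## 2 Results: Finite-systems scheme

### 2.1 General setting

Let $\mathbb G_n$ be finite quotients of $\mathbb G$ such that every finite subset of $\mathbb G$ injects into $\mathbb G_n$ for large $n$. Put $N=|\mathbb G_n|$. The finite system is (1.1) on $\mathbb G_n$, with the projected migration kernel and colours $m\le M_n$, where $M_n\to\infty$. Its lineage semigroup is $P^n_t$.

With $\varrho_n=1+\sum_{m\le M_n}K_m$, the *active density* and the *total density* are

$$X_n=\frac1N\sum_ix_i,\qquad\Theta_n=\frac1{N\varrho_n}\sum_i\Big(x_i+\sum_{m\le M_n}K_my_{i,m}\Big).$$

Let $\mathcal E_n(t)$ be the empirical measure of the $N$ translates of $z(t)$. Define

$$p_n(t)=\sum_iP^n_t(o,i),\qquad\ell_n(t)=\frac1N\int_0^tp_n(r)^2\,dr,\qquad\varepsilon_n(L)=\int_L^\infty\sum_i\Big[P_t^n(o,i)-\frac{p_n(t)}N\Big]^2dt.$$

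Thus $p_n(t)$ is the probability that a lineage is active at time $t$. By reversibility of the colour chain, $p_n$ is a positive combination of exponentials that decreases to $1/\varrho_n$.

The following two assumptions are in force throughout.

**Assumption 1 [Uniform coexistence].** $\lim_{L\to\infty}\limsup_{n\to\infty}\varepsilon_n(L)=0$.

**Assumption 2 [Liggett condition].** The initial law is translation invariant. For some $\theta\in[0,1]$,
$$\iota_n(t)=\sup_{s\ge t}\mathbb E\,|(P_s^nz(0))_o-\theta|$$
satisfies $\iota_n(t_n)\to0$ whenever $t_n\to\infty$.

By Fatou's lemma, Assumption 1 implies the coexistence condition
$$\hat B=\int_0^\infty\sum_iP_t(o,i)^2\,dt<\infty.$$
It replaces the mixing assumptions of [GH23]. Appendix B gives an explicit criterion for it, and shows that coexistence alone is not enough.

Assumption 2 is the Liggett condition of [GH23, Section 3.1], imposed along all diverging times. It holds, for instance, for i.i.d. colonies whose components have mean $\theta$.

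We write
$$\beta_n^*=M_n^\beta,\qquad\ell_n^*=\ell_n(\beta_n^*),\qquad\beta_n^{**}=N^{1/(2\gamma-1)}\quad(\gamma>\tfrac12).$$
For $\gamma<1$ and $b\ge0$, let $k_b$ be the function with Laplace transform $1/\Psi_b$, where

$$\Psi_b(\lambda)=\frac{c_Kc_e^{1-\gamma}}\beta\int_{c_eb}^\infty\frac{\lambda v^{\gamma-1}}{\lambda+v}\,dv.$$

Then $k_0(s)$ is a multiple of $s^{\gamma-1}$, and $k_b(\infty)=(1-\alpha)b^{1-\gamma}/c_K$. For $\gamma=1$, put $\varrho_n(t)=(c_K/\beta)\log(t\wedge\beta_n^*)$.

### 2.2 Local equilibrium and the Volterra limit

**Results.**

**Theorem 2.1 [Local equilibrium at all times].** For every $t_n\to\infty$ and every continuous function $f$ of finitely many components,
$$\mathbb E\,\big|\mathcal E_n(t_n)f-\nu_{X_n(t_n)}f\big|\to0.$$

Call $k$ *admissible* if it is non-zero, completely monotone on $(0,\infty)$, and satisfies $\int_0^\delta k^2=O(\delta^c)$ as $\delta\downarrow0$ for some $c>0$. Write $(k*d\mathcal M)(s)=\int_0^sk(s-r)\,d\mathcal M(r)$, and consider

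$$X=\theta+k*d\mathcal M,\qquad d\mathcal M=\sqrt{h(X)}\,dW.\tag{2.1}$$

**Theorem 2.2 [Uniqueness in law].** Let $k$ be admissible and $h=\mathcal Fg$ with $g\in\mathcal G$. Then all continuous $[0,1]$-valued weak solutions of (2.1) have the same law. The same holds for every $h\in\mathcal G$ such that $h(x)+C_0x^2$ is convex for some $C_0>0$.

**Theorem 2.3 [Finite-systems scheme].** Let $T_n\to\infty$. Suppose that
$$k_n(s)=\sqrt{T_n/N}\,p_n(sT_n)$$
converges in $L^2_{\rm loc}[0,\infty)$ to an admissible $k$, and that $\sqrt{T_n/N}/\varrho_n\to\kappa$. Then (2.1) has a solution, and jointly

$$(X_n(sT_n))_{s>0}\Rightarrow X\ \text{ in finite-dimensional distributions},\qquad\Theta_n(\cdot\,T_n)\Rightarrow\theta+\kappa\mathcal M\ \text{ in }C[0,\infty).$$

The hypothesis holds in the following cases.

| | Regime | $T_n$ | $k$ | $\kappa$ |
|---|---|---|---|---|
| (i) | $\rho<\infty$ | $\varrho_n^2N$ | $1$ | $1$ |
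| (ii) | $\gamma<1$, $\ell_n^*\to0$ | $\varrho_n^2N$ | $1$ | $1$ |
| (iii) | $\frac12<\gamma<1$, $\beta_n^{**}/\beta_n^*\to b\in[0,\infty)$ | $\beta_n^{**}$ | $k_b$ | $k_b(\infty)$ |
| (iv) | $\gamma=1$, $\log N/\log\beta_n^*\to q_0\in[0,\infty]$ | $\varrho_n(N)^2N$ | $1$ | $q_0\wedge1$ |

**Comments.** By (A.2), case (ii) means that $\gamma<\frac12$, or $\gamma=\frac12$ and $\log M_n\ll N$, or $\frac12<\gamma<1$ and $\beta_n^*\ll\beta_n^{**}$. Cases (i) and (ii) give the diffusion found in [GH23].

Case (iii) with $b>0$ answers Problem (C). The total density is a continuous martingale, but its volatility is evaluated at $X$, which differs from the total density.

Case (iii) with $b=0$ answers the first half of Problem (A). The limit has continuous paths, so it is not the jump process conjectured in [GH23, Section 2.6 and Appendix D].

### 2.3 The critical exponent $\gamma=\frac12$

**Results.** Here $\ell_n(t)\asymp N^{-1}\log t$ for $2\le t\le\beta_n^*$.

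**Theorem 2.4 [Second renormalisation].** Let $\gamma=\frac12$ and $\ell_n^*\to\ell\in(0,\infty]$. There is a unique continuous function $H$ on $([0,\ell]\cap\mathbb R)\times[0,1]$ that is positive and $C^{1,2}$ in the interior and satisfies

$$\partial_rH=\tfrac12H\,\partial_x^2H,\qquad H(0,\cdot)=h,\qquad H(\cdot,0)=H(\cdot,1)=0.\tag{2.2}$$

(a) Let $t_n\to\infty$, $t_n\le\beta_n^*$ and $\ell_n(t_n)\to r<\infty$. Then $X_n(t_n)\Rightarrow\Xi(r)$, where
$$d\Xi(s)=\sqrt{H(r-s,\Xi(s))}\,dW(s),\qquad\Xi(0)=\theta.$$

(b) Let $T_n=\varrho_n^2N\ell_n^*$. Then $\Theta_n(\cdot\,T_n)$ converges in law in $C[0,\infty)$ to the diffusion started at $\theta$ with diffusion function $\ell H(\ell,x)$ if $\ell<\infty$, and $x(1-x)$ if $\ell=\infty$.

**Comments.** If $h=d^*x(1-x)$, then $H=d^*x(1-x)/(1+d^*r)$. In (b) we have $T_n\asymp\beta_n^*\log\beta_n^*$, so at this exponent fixation takes longer than $\beta_n^*$.

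### 2.4 Fast growing seed-bank: after partial clustering

**Results.**

**Theorem 2.5 [Universal late stage].**

(a) Let $\frac12<\gamma<1$, $T_n\gg\beta_n^{**}$ and $T_n/\beta_n^*\to b\in[0,\infty)$. There is a continuous square-integrable martingale $\mathcal M$ with $\mathcal M(0)=0$, unique in law, such that

$$X(s)=\theta+(k_b*d\mathcal M)(s)\in\{0,1\}\quad\text{a.s., for a.e. }s.\tag{2.3}$$

Moreover, with $\Theta=\theta+k_b(\infty)\mathcal M$,
$$(X_n(\cdot\,T_n),\Theta_n(\cdot\,T_n))\Rightarrow(X,\Theta)\quad\text{in }L^2_{\rm loc}[0,\infty)\times C[0,\infty).$$
If $b>0$, then $\Theta(\infty)\in\{0,1\}$ a.s.

(b) Let $\gamma=1$ and $\log N/\log\beta_n^*\to q_0<1$. Then, in finite-dimensional distributions,
$$\big(\Theta_n((\beta_n^*)^q)\big)_{q>q_0}\Rightarrow\big(\theta+(q\wedge1)(Z(q)-\theta)\big)_{q>q_0}.$$
Here $Z(q)$ is Bernoulli($\theta$) and is resampled at rate $q^{-1}1_{\{q<1\}}$.

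**Comments.** Part (a) with $T_n=\beta_n^*$ answers the second half of Problem (A). Along a subsequence, every choice of $\gamma$ and $(M_n)$ falls under Theorems 2.3–2.5.

**Trapping time.** We have $y_{i,m}(t)\ge e^{-e_mt}y_{i,m}(0)$, and likewise for $1-y_{i,m}$. So the traps are never hit when the seed-bank initially contains both types.

The meaningful form of Problem (B) therefore concerns the exit time of $\Theta_n$ from $(\delta,1-\delta)$. In (a) with $b>0$, this time divided by $T_n$ converges in law to the a.s. finite exit time of $\Theta$, for all but countably many $\delta$. This follows from the continuous mapping theorem.

### 2.5 Open problems

We do not treat truncations that violate Assumption 1, nor the clustering regime. It would also be interesting to know whether Theorem 2.2 holds for all $h\in\mathcal G$.

## 3 Preparation: Coupling and convexity

Below, $(\mathfrak F_t)$ is the underlying filtration, $\|g\|=\sup g$, and the constants $c,C$ may change from line to line.

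### 3.1 Moments

Variation of constants gives

$$z_u(t)=(P^n_tz(0))_u+\sum_i\int_0^tP^n_{t-r}(u,(i,A))\sqrt{g(x_i(r))}\,dw_i(r).\tag{3.1}$$

Put $\bar g_n=N^{-1}\sum_ig(x_i)$ and $m_n=N^{-1}\sum_i\int\sqrt{g(x_i)}\,dw_i$, so that $d\langle m_n\rangle=N^{-1}\bar g_n\,dt$. Averaging over space gives

$$X_n=\xi_n+p_n*dm_n,\qquad\Theta_n=\Theta_n(0)+m_n/\varrho_n,\tag{3.2}$$

where $\xi_n(t)=\mathbb E[X_n(t)\mid\mathfrak F_0]$ and $\mathbb E|\xi_n(t)-\theta|\le\iota_n(t)$. Since $\xi_n(\infty)=\Theta_n(0)$, we also have $\Theta_n(0)\to\theta$ in $L^1$.

A $[0,1]$-valued variable has variance at most $\frac14$. Hence, for every bounded stopping time $\zeta$,

$$\mathbb E\Big[\int_\zeta^{\zeta+t}p_n(\zeta+t-r)^2\,d\langle m_n\rangle_r\;\Big|\;\mathfrak F_\zeta\Big]\le\tfrac14.\tag{3.3}$$

Integrating over $t\in[0,2T]$, we obtain

$$\ell_n(T)\,\mathbb E\Big[\int_\zeta^{\zeta+T}\bar g_n(r)\,dr\;\Big|\;\mathfrak F_\zeta\Big]\le T/2.\tag{3.4}$$

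### 3.2 Coupling

**Lemma 3.1 [Annihilation].** Let $z,z'$ solve the finite or the infinite system with the same Brownian motions, and put $\Delta=z-z'$. Then

$$\mathbb E|\Delta_u(t+s)|\le\mathbb E\Big[(P_s|\Delta(t)|)_u-\tfrac12(P_s|\Delta(t)|)_u^2+\tfrac12(P_s\Delta(t))_u^2\Big].$$

*Proof.* Since $\sqrt g$ is $\frac12$-Hölder, $\Delta_v$ has no local time at $0$, by the Yamada-Watanabe argument. Tanaka's formula gives
$$d\Delta^\pm=(Q\Delta^\pm-\mathsf a)\,dt+d\mathsf m^\pm,\qquad\mathsf a_v=(Q\Delta^+)_v-1_{\{\Delta_v>0\}}(Q\Delta)_v\ge0.$$
The martingales $\mathsf m_v^+$ and $\mathsf m_{v'}^-$ are orthogonal for all $v,v'$. Indeed, they are driven by independent noises if $v\ne v'$, and on disjoint sets of times if $v=v'$.

So $R^\pm(r)=(P_{s-r}\Delta^\pm(t+r))_u$, $r\le s$, are supermartingales with orthogonal martingale parts and a common increasing compensator $\mathsf A$. We have $R^++R^-\le1$ and $R^+(s)R^-(s)=0$. Therefore
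$$\mathbb E[R^+(0)R^-(0)]=\mathbb E\int_0^s(R^++R^-)\,d\mathsf A\le\mathbb E\,\mathsf A(s)=\tfrac12\mathbb E\big[(P_s|\Delta(t)|)_u-|\Delta_u(t+s)|\big].$$
Now use $4R^+R^-=(R^++R^-)^2-(R^+-R^-)^2$. ∎

In particular,

$$\mathbb E|\Delta_u(t+s)|\le\mathbb E(P_s|\Delta(t)|)_u.\tag{3.5}$$

This weaker bound uses only that the noise coefficient is $\frac12$-Hölder.

Let $\pi_u(r,s)$ be the probability that a lineage started from $u$ is dormant throughout $[r,r+s]$.

**Lemma 3.2 [Restart].** Let $\tau\le t$ and $\vartheta=\mathbb E[X_n(t)\mid\mathfrak F_{t-\tau}]$. Let $z'$ start at time $t-\tau$ from the constant configuration $\vartheta$, with the same Brownian motions as $z$. Let $0=r_0<r_1<\dots<r_J\le\tau$ satisfy $r_{j+1}\ge2r_j$. Then

$$\big(\mathbb E|\Delta_u(t)|\big)^2\le\frac2J+\max_{j<J}\pi_u(r_j,r_{j+1}/4)+2\sqrt{\|g\|\delta}+2\iota_n(t/4),$$

where $\delta=\varepsilon_n(r_1/4)+\ell_n(\tau)-\ell_n(r_1/4)$.

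*Proof.* **1.** Put $\phi(r)=\sum_vP^n_r(u,v)\,\mathbb E|\Delta_v(t-r)|$. By (3.5), $\phi$ is non-decreasing, and it takes values in $[0,1]$. Lemma 3.1 and Jensen's inequality give
$$\phi(r_j)\le\phi(r_{j+1})-\tfrac12\phi(r_{j+1})^2+\tfrac12E_j,$$
where
$$E_j=\sum_vP^n_{r_j}(u,v)\,\mathbb E\big|(P^n_{r_{j+1}-r_j}\Delta(t-r_{j+1}))_v\big|.$$
Summing over $j$ yields $\phi(0)^2\le2/J+\max_jE_j$.

**2.** Apply the Markov property at the first time the lineage from $v$ is active, and use translation invariance. This gives
$$E_j\le\pi_u(r_j,r_{j+1}/4)+\sup_{r_{j+1}/4\le s'\le r_{j+1}}\mathbb E\big|(P^n_{s'}\Delta(t-r_{j+1}))_o\big|.$$

**3.** We use the identity

$$\sum_i\Big[P^n_r(o,i)-\frac cN\Big]^2=\sum_i\Big[P^n_r(o,i)-\frac{p_n(r)}N\Big]^2+\frac{(p_n(r)-c)^2}N.\tag{3.6}$$

By (3.1) and (3.6) with $c=0$, the variable in the last supremum equals $(P_s^n\Delta(t-\tau))_o$ plus a stochastic integral of variance at most $\|g\|\delta$. Here $s=s'+\tau-r_{j+1}\in[\tau/4,\tau]$.

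Next, $(P_s^n\Delta(t-\tau))_o=(P_s^nz(t-\tau))_o-\vartheta$. By (3.1) and (3.2), this is a term of $L^1$-norm at most $2\iota_n(t/4)$ plus a stochastic integral. By (3.6), the variance of that integral is at most
$$\|g\|\Big(\varepsilon_n(s)+\frac1N\int_0^\infty[p_n(s+r)-p_n(\tau+r)]^2\,dr\Big).$$
Since $(x-y)^2\le x^2-y^2$ for $x\ge y\ge0$, the second term in parentheses is at most $\ell_n(\tau)-\ell_n(s)$. So this variance is also at most $\|g\|\delta$. ∎

### 3.3 Local equilibrium

*Proof of Theorem 2.1.* We may take $f$ Lipschitz.

**1. Loss of memory.** If $m_0$ is at least the colour of $u$, then
$$\pi_u(r,s)\le r\sum_{m>m_0}K_me_m+\max_{m\le m_0}e^{-e_ms}.$$
So $\pi_u(r,s)\to0$ as $s\to\infty$, uniformly in $n$. In Lemma 3.2, choose $J$ large, then $r_1$ large, and then $r_2,\dots,r_J$ large in turn. Since $\ell_n(\tau)\le\tau/N$, we obtain

$$\lim_{\tau\to\infty}\limsup_{n\to\infty}\mathbb E|\Delta_u(t_n)|=0.\tag{3.7}$$

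The same proof applies to the infinite system started from a constant $x$, with $\vartheta=x$, $\iota=0$ and $1/N$ replaced by $0$. It shows that $\mathbb E_xf(z(\tau))$ is Cauchy as $\tau\to\infty$, uniformly in $x$. This constructs $\nu_x$. By (3.5), $x\mapsto\nu_xf$ is Lipschitz.

**2. Finite windows.** Fix $\tau$ and a finite set $V=\Lambda\times\{A,D_0,\dots,D_{m_0}\}$. Let $z^V$ solve (1.1) on $V$, with all rates leading out of $V$ deleted. Let $P^V$ be its lineage semigroup and $\delta^V_v$ the total rate deleted at $v$.

For large $n$, $V$ embeds in the finite system, whose drift at $v$ differs from the window drift by at most $\delta_v^V$. The same is true for the infinite system. For equal initial values and common noise, Tanaka's formula gives

$$\mathbb E|z_u(\tau)-z_u^V(\tau)|\le\int_0^\tau(P_r^V\delta^V)_u\,dr.\tag{3.8}$$

The right-hand side tends to $0$ as $V$ exhausts the state space, because $\delta^V$ is bounded and tends to $0$ pointwise.

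Given a constant initial value, the window systems on disjoint translates of $V$ are independent. Only $O(N)$ pairs of translates overlap. By Chebyshev's inequality and (3.8), the empirical average of $f$ over $z'(t_n)$ therefore differs from $\mathbb E_\vartheta f(z(\tau))$, computed for the infinite system, by $o(1)$ in $L^1$.

**3.** By (3.2), $\mathbb E(X_n(t_n)-\vartheta)^2\le\|g\|\tau/N$. Let $n\to\infty$ and then $\tau\to\infty$, and use Steps 1 and 2. ∎

### 3.4 Convexity

The next lemma goes back to [CFG96].

**Lemma 3.3 [Preservation of convexity].** Consider a finite system
$$dz_u=(Q(t)z)_u\,dt+\sigma_u(z_u)\,dw_u.$$
Suppose that $Q(t)$ is continuous with non-negative off-diagonal entries, and that $\sigma_u\in C_b^\infty(\mathbb R)$. Let $F$ be smooth, with bounded derivatives of every order $\ge2$ and with all second partial derivatives non-negative. Then $z\mapsto\mathbb E_zF(z(t))$ has non-negative second partial derivatives.

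*Proof.* The property can be expressed through second differences, so it passes to pointwise limits. By Trotter splitting, it suffices to treat the linear flow and each one-dimensional diffusion separately. The linear flow has non-negative entries, so it preserves the property.

Let $Z^x$ be the diffusion in coordinate $u$, started at $x$. Its derivative $\partial_xZ^x$ is a positive exponential martingale. This settles all second derivatives except $\partial_u^2$. By Girsanov's theorem,
$$\partial_x\mathbb EF(Z^x_t)=\mathbb E(\partial_uF)(\tilde Z_t^x),$$
where $\tilde Z$ has the additional drift $\sigma_u\sigma_u'$. This is non-decreasing in $x$, because $\tilde Z^x$ is. ∎

**Lemma 3.4 [The renormalised diffusion function].** We have $h\in\mathcal G$, and $h(x)+x^2/\hat B$ is convex.

*Proof.* Section 3.3 shows that $h$ is Lipschitz, and clearly $h(0)=h(1)=0$. By (3.1) for the infinite system and dominated convergence,
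$$\mathbb E_{\nu_x}[x_0^2]=x^2+\hat Bh(x).$$
If $h(x)=0$, then $x_0=x$ a.s. under $\nu_x$. Hence $g(x)=0$ and $x\in\{0,1\}$.

Extend $\sqrt g$ by zero and approximate it uniformly by smooth functions. Lemma 3.3 and uniqueness in law for the window system show that $x\mapsto\mathbb E_x[z_o^V(t)^2]$ is convex. Let $V$ increase, using (3.8), and then let $t\to\infty$. ∎

Combining (3.4), Theorem 2.1 for $f=g(x_0)$, and the positivity of $h$ on $(0,1)$, we get

$$\ell_n(T_n)\to\infty\quad\Longrightarrow\quad\int_0^S\mathbb E[X_n(1-X_n)(sT_n)]\,ds\to0\quad\text{for every }S.\tag{3.9}$$

## 4 Proofs: The Volterra limit

### 4.1 Approximation by finite seed-banks

Let $k(s)=\int e^{-rs}\mu(dr)$ be admissible. Round $r$ up to $\{\epsilon,2\epsilon,\dots\}$, discard $r>1/\epsilon$, and add the constant $\epsilon$. This gives a finite positive sum of exponentials $k^\epsilon\le k+\epsilon$, with $k^\epsilon\to k$ in $L^2_{\rm loc}$.

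Let $\hat k^\epsilon$ be its Laplace transform. The rational function $\lambda\hat k^\epsilon(\lambda)$ is positive at $0$ and strictly increasing between its poles. So its zeros are negative and simple, and its reciprocal has positive residues. Thus
$$\frac{k^\epsilon(0)}{\hat k^\epsilon(\lambda)}=\lambda\Big(1+\sum_m\frac{K_m'e_m'}{\lambda+e_m'}\Big),\qquad K'_m,e'_m>0.$$
In other words, $k^\epsilon/k^\epsilon(0)$ is the return probability to $A$ of a finite colour chain. Let $Q^\epsilon$ be its generator.

For a continuous martingale $\mathcal M$, define the *lift* by

$$dz=Q^\epsilon z\,ds+k^\epsilon(0)\,\mathbf e_A\,d\mathcal M,\qquad z(0)=\theta\mathbf 1.\tag{4.1}$$

Then $z_A=\theta+k^\epsilon*d\mathcal M$. Each dormant coordinate is an average of $\theta$ and earlier values of $z_A$.

We need two estimates on convolutions. For every kernel $\chi$, the Itô isometry gives

$$\mathbb E\int_0^S(\chi*d\mathcal M)^2\,ds\le\|\chi\|^2_{L^2[0,S]}\,\mathbb E\langle\mathcal M\rangle_S.\tag{4.2}$$

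Suppose now that $d\langle\mathcal M\rangle\le ds$, and that $\chi$ is a difference of two non-increasing functions with values between $0$ and $k+1$. Then

$$\mathbb E\sup_{s\le S}|\chi*d\mathcal M|\le C\|\chi\|_{L^2[0,S]}^{1/2},\tag{4.3}$$

where $C$ depends only on $k$ and an upper bound for $S$.

Indeed, a non-negative non-increasing $\chi$ satisfies $\int_0^S[\chi(r)-\chi(r+\delta)]^2dr\le\int_0^\delta\chi^2$. By the Burkholder-Davis-Gundy inequality, increments over time $\delta$ therefore have $L^p$-norm at most
$$C_p\min(\delta^c,\|\chi\|)\le C_p\,\delta^{c/2}\|\chi\|^{1/2}.$$
Kolmogorov's criterion gives (4.3). It also shows that the processes $k*d\mathcal M$, with $\mathcal M$ as above, form a tight family in $C[0,\infty)$.

### 4.2 Uniqueness

*Proof of Theorem 2.2.* By Lemma 3.4 it suffices to prove the second statement. We may assume that $0<\theta<1$.

**Step 1: Either $h$ is monotone near a boundary point, or that point is never hit.** By symmetry, consider the point $0$. Convexity gives $h'(x)\ge h(x)/x-C_0x$ for a.e. $x$. So $h$ is non-decreasing near $0$ if $h(x)\ge C_0x^2$ for all small $x$.

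Otherwise there are $x_j<\theta$ with $x_{j+1}\le x_j/2$ and $h(x_j)<C_0x_j^2$. By convexity, $h\le2C_0x_j^2$ on $[0,x_j]$. Let $\tau_j$ be the hitting time of $x_j$ by a solution $X$, and put
$$d\mathcal M'=1_{\{s>\tau_j,\,X\le x_j\}}\,d\mathcal M,\qquad R=k*d\mathcal M'.$$
By (4.3), there is an $s_0>0$, independent of $j$, such that the event
$$\sup_{s\le\tau_j+s_0}|R(s)|\le x_j/8$$
has conditional probability at least $\frac12$ given $\mathfrak F_{\tau_j}$, on $\{\tau_j<\infty\}$.

Work on this event, up to time $\tau_j+s_0$. Put $V=X-R=\theta+k*d(\mathcal M-\mathcal M')$. The martingale $\mathcal M-\mathcal M'$ is constant on every interval on which $V<7x_j/8$.

Let $V^\epsilon$ be the active coordinate of the lift of $\mathcal M-\mathcal M'$. It cannot reach a level below $7x_j/8-\sup|V^\epsilon-V|$. Indeed, just before the first such visit the noise is switched off. At that visit all dormant coordinates are strictly larger, so the left derivative of $V^\epsilon$ is positive, which is impossible.

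Letting $\epsilon\to0$ and using (4.3), we get $V\ge7x_j/8$, and hence $X\ge3x_j/4$. So $\tau_{j+1}>\tau_j+s_0$ with conditional probability at least $\frac12$. The conditional Borel-Cantelli lemma gives $\tau_j\to\infty$.

**Step 2: Modifying the coefficient.** Fix $S<\infty$ and two solutions $X,X'$. Near each boundary point at which $h$ is not monotone, replace $h$ by its linear interpolation on a small interval. By Step 1, the probability $\epsilon_0$ that $X$ or $X'$ visits these intervals by time $S$ can be made arbitrarily small.

Let $\sigma$ be the square root of the modified function, extended by zero. It is monotone near $0$ and $1$, and locally Lipschitz in between. So, for some $\Lambda$,

$$\sigma(x)+\Lambda x\text{ is non-decreasing on }(-\infty,\tfrac34],\qquad\sigma(x)-\Lambda x\text{ is non-increasing on }[\tfrac14,\infty).\tag{4.4}$$

**Step 3: A smooth reference system.** Fix a continuous probability density $f$ on $[0,S]$, and a smooth convex function $\varphi$ whose derivatives of all positive orders are bounded. For $\eta\in(0,1)$, choose $\tilde\sigma\in C_b^\infty$ with
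$$\sigma+\eta\le\tilde\sigma\le\sigma+2\eta.$$
Choose $\delta\le\eta$ such that $|\sigma(x)-\sigma(y)|\le\eta$ whenever $|x-y|\le\delta$.

Let $\tilde z$ solve the equation in (4.1) with $d\mathcal M=\tilde\sigma(\tilde z_A)\,dW$, and put
$$U(s,z,I)=\mathbb E\Big[\varphi\Big(I+\int_s^Sf\tilde z_A\,dr\Big)\;\Big|\;\tilde z(s)=z\Big].$$
This function solves the backward equation classically. Moreover,

$$\partial_A^2U\ge0,\qquad|\mathbf 1\cdot\nabla_zU|\le\|\varphi'\|,\qquad|U|\le C(1+|I|+\max_u|z_u|).\tag{4.5}$$

The first bound is Lemma 3.3 and the second follows from (3.5). The third follows from the Itô isometry and $k^\epsilon\le k+1$. The constant $C$ does not depend on $\epsilon$, $\eta$ or the modification in Step 2.

Put $U_0=U(0,\theta\mathbf 1,0)$. We show that $X'$ lies approximately below this reference value, and $X$ approximately above it.

**Step 4: Upper bound for $X'$.** Let $z$ be the lift of the martingale driving $X'$, and put $I=\int_0^\cdot fz_A$. Stop when $X'$ enters a modified interval or $|z_A-X'|$ reaches $\delta$.

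Until then $z$ is bounded and $h(X')\le\tilde\sigma(z_A)^2$. By Itô's formula and (4.5), the stopped process $U(s,z,I)$ is a supermartingale. By (4.3), as $\epsilon\to0$,

$$\mathbb E\,\varphi\Big(\int_0^SfX'\Big)\le U_0+C\eta+C\epsilon_0+o(1).\tag{4.6}$$

**Step 5: A perturbation of $X$ with strictly more noise.** Let $W$ drive $X$. For $\omega>0$ put $\Lambda'=\Lambda+3$ and
$$c(s)=\theta-\tfrac12+\int_0^s\omega e^{\omega r}\big(X(r)-\tfrac12\big)\,dr,\qquad Y(s)=e^{-\omega s}c(s)+\Lambda'\big((ke^{-\omega\,\cdot})*dW\big)(s).$$
By continuity of $X$ and (4.3), $Y\to X-\frac12$ uniformly on $[0,S]$ in probability as $\omega\to\infty$. Fix $\omega$ such that
$$\mathbb P\Big(\sup_{s\le S}|Y-X+\tfrac12|\ge\tfrac18\Big)\le\epsilon_1,$$
where $\epsilon_1>0$ is arbitrary. Take $\eta\le e^{-\omega S}/8$, and define
$$Z=X+\eta e^{\omega s}Y=\theta+\eta c+k*d\mathcal M^+,\qquad d\mathcal M^+=\big(\sqrt{h(X)}+\eta\Lambda'e^{\omega s}\big)\,dW.$$

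As long as $|Y-X+\frac12|\le\frac18$, we have $|Z-X|\le\eta e^{\omega s}\le\frac18$. We also have $Z\le X$ if $X\le\frac38$, and $Z\ge X$ if $X\ge\frac58$. In these two cases, and in the intermediate case, (4.4) gives $\sigma(Z)\le\sigma(X)+\Lambda\eta e^{\omega s}$. Hence

$$\sigma(Z)+3\eta\le\sigma(X)+\eta\Lambda'e^{\omega s}.\tag{4.7}$$

**Step 6: Lower bound for $X$.** Let $z$ be the lift of $\mathcal M^+$ plus $\eta c\mathbf 1$, and put $I=\int_0^\cdot fz_A$. Stop when $X$ enters a modified interval, $|Y-X+\frac12|$ reaches $\frac18$, or $|z_A-Z|$ reaches $\delta$.

Until then $z$ is bounded by an absolute constant. By (4.7), $\tilde\sigma(z_A)^2\le d\langle\mathcal M^+\rangle/ds$. Since $Q^\epsilon\mathbf 1=0$, the drift of $U(s,z,I)$ is
$$\eta c'\,\mathbf 1\cdot\nabla_zU+\tfrac12k^\epsilon(0)^2\,\partial_A^2U\,\Big[\frac{d\langle\mathcal M^+\rangle}{ds}-\tilde\sigma(z_A)^2\Big]\ge-C_\omega\eta.$$
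Using (4.3) and (4.5) again, we get, as $\epsilon\to0$,

$$\mathbb E\,\varphi\Big(\int_0^SfX\Big)\ge U_0-C_\omega\eta-C(\epsilon_0+\epsilon_1)-o(1).\tag{4.8}$$

Subtract (4.6) from (4.8), which cancels $U_0$. Let $\epsilon\to0$, then $\eta\to0$, then $\epsilon_1\to0$, and finally $\epsilon_0\to0$. This gives $\mathbb E\varphi(\int fX')\le\mathbb E\varphi(\int fX)$.

By symmetry, equality holds. So $\int fX$ and $\int fX'$ have the same law for all continuous $f\ge0$. Therefore $X$ and $X'$ have the same law. ∎

### 4.3 Convergence

*Proof of Theorem 2.3.* Put $\mathcal M_n(s)=\sqrt{N/T_n}\,m_n(sT_n)$. Then
$$d\langle\mathcal M_n\rangle=\bar g_n(sT_n)\,ds,\qquad X_n(sT_n)=\xi_n(sT_n)+(k_n*d\mathcal M_n)(s).$$
Put $\tilde X_n=\theta+k*d\mathcal M_n$. For each $s>0$, $X_n(sT_n)-\tilde X_n(s)\to0$ in $L^1$. By Section 4.1, the pairs $(\tilde X_n,\mathcal M_n)$ are tight in $C[0,\infty)^2$.

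Let $(X,\mathcal M)$ be a limit point. Then $X$ takes values in $[0,1]$, and $\mathcal M$ is a martingale in the joint filtration. Theorem 2.1 gives
$$\bar g_n(sT_n)-h(\tilde X_n(s))\to0\quad\text{in }L^1,$$
so $\langle\mathcal M\rangle=\int_0^\cdot h(X)$. The stochastic Fubini identity
$$\int_0^s(\tilde X_n(r)-\theta)\,dr=\int_0^sk(s-r)\mathcal M_n(r)\,dr$$
passes to the limit. Thus $(X,\mathcal M)$ solves (2.1), on an enlarged probability space if necessary.

Theorem 2.2 determines the law of $X$. The same identity determines $\mathcal M$ from $X$, by Titchmarsh's convolution theorem. The claim for $\Theta_n$ follows from (3.2). Cases (i)–(iv) are verified in Appendix A. ∎

## 5 Proofs: $\gamma=\frac12$

*Proof of Theorem 2.4.* For Lipschitz $f$, let $F_n(t,x)=\mathbb E_xf(X_n(t))$, where the system starts from the constant $x$. By (3.5), these functions are Lipschitz in $x$, uniformly in $n$ and $t$.

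**Step 1: Restart on every scale.** Let $\tau_n\to\infty$ with $\tau_n\le\beta_n^*\wedge t_n$. For $r\le\beta_n^*$, (A.2) gives
$$\pi_o(r,s)\le\Big(\int_0^rp_n\Big)\sum_mK_me_m\,e^{-e_ms}\le C\sqrt{r/s}.$$
Apply Lemma 3.2 with $r_j=\tau_nK^{j-J}$ for $1\le j\le J$, where $K\ge2$. Then $\delta\to0$ as $n\to\infty$, because $\ell_n(\tau_n)-\ell_n(r_1/4)=O(1/N)$. Letting $J,K\to\infty$, we obtain

$$\mathbb E[f(X_n(t_n))\mid\mathfrak F_{t_n-\tau_n}]-F_n(\tau_n,\vartheta_n)\to0\ \text{ in }L^1,\qquad\vartheta_n=\mathbb E[X_n(t_n)\mid\mathfrak F_{t_n-\tau_n}].\tag{5.1}$$

**Step 2: Compactness.** Start from a constant $x$, and let $t_n\le\beta_n^*$. Then $\vartheta_n-x$ is a stochastic integral with quadratic variation at most $\|g\|(\ell_n(t_n)-\ell_n(\tau_n))$. Hence (5.1) gives
$$|F_n(t_n,x)-F_n(\tau_n,x)|\le C\big(\ell_n(t_n)-\ell_n(\tau_n)\big)^{1/2}+o(1).$$
Along a subsequence there is therefore a function $F$, $\frac12$-Hölder in $r$ and Lipschitz in $x$, such that
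$$F_n(t_n,x)\to F(r,x)\quad\text{whenever }t_n\to\infty,\ t_n\le\beta_n^*,\ \ell_n(t_n)\to r<\infty.$$
We have $F(0,\cdot)=f$, and $F(\cdot,x)=f(x)$ for $x\in\{0,1\}$. Passing to a further subsequence, let $H$ be the limit obtained for $f=h$.

Suppose also that $\ell_n(\tau_n)\to r'<r$. Then
$$\operatorname{Var}\vartheta_n=\frac1N\int_{\tau_n}^{t_n}p_n(s)^2\,\mathbb E_x\bar g_n(t_n-s)\,ds\to(r-r')H(r,x).$$
Indeed, the range $s\ge t_n/2$ contributes $O(1/N)$. On the remaining range, Theorem 2.1 gives $\mathbb E_x\bar g_n(t_n-s)\to H(r,x)$ uniformly. A limit point $\xi$ of $\vartheta_n$ thus satisfies

$$F(r,x)=\mathbb EF(r',\xi),\quad\mathbb E\xi=x,\quad\operatorname{Var}\xi=(r-r')H(r,x),\quad\mathbb E(\xi-x)^4\le C(r-r')^2.\tag{5.2}$$

Take $r'=0$ and $f=h$. If $H(r,x)=0$, then $\xi=x$, and so $h(x)=0$. Hence $H>0$ for $0<x<1$.

**Step 3: The equation.** Suppose that $\psi\in C^{1,2}$, and that $F-\psi$ has a local maximum at an interior point $(r,x)$ relative to earlier times. Taylor expansion in (5.2), with $r'\uparrow r$, gives
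$$\partial_r\psi\le\tfrac12H\partial_x^2\psi\quad\text{at }(r,x).$$
The reverse inequality holds at minima.

On a compact interior rectangle, $H$ is Hölder continuous and bounded away from $0$. So the linear equation $\partial_r\psi=\frac12H\partial_x^2\psi$ has a classical solution that equals $F$ on the parabolic boundary [F64, Chapter 3]. Testing with $\psi\pm\epsilon r$ shows that $F=\psi$. Thus $F$ solves this linear equation classically, and $H$ solves (2.2).

For uniqueness, let $H$ be any solution as in the theorem, and put $V=\int_0^rH$. Integrating $\partial_r\log H=\frac12\partial_x^2H$ gives $\partial_x^2V=2\log(H/h)$. This holds first in distributions, and then classically by continuity. Hence
$$\partial_rV=h\exp(\tfrac12\partial_x^2V),\qquad V=0\text{ on the parabolic boundary}.$$
For two solutions, consider a positive maximum of $V_1-V_2-\epsilon r$ over a bounded time interval. There we would have both $\partial_x^2V_1\le\partial_x^2V_2$ and $\partial_rV_1>\partial_rV_2$, which is impossible. So $H$ is unique.

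Since $H$ is Lipschitz in $x$, the equation for $\Xi$ is well posed. Itô's formula gives $F(r,x)=\mathbb E_xf(\Xi(r))$. The limits therefore do not depend on the subsequence. Part (a) follows from (5.1) with $\tau_n=t_n$, for which $\vartheta_n=\xi_n(t_n)\to\theta$.

**Step 4: The total density.** Put $\tau=\beta_n^*$. Since $\varrho_n^2\asymp\tau$, we have $\tau/T_n\to0$. Also
$$d\langle\Theta_n\rangle=(\ell_n^*/T_n)\,\bar g_n\,dt.$$
By (3.4), the increment of $\langle\Theta_n\rangle$ over a time interval of length $\tau$ has conditional mean at most $\tau/(2T_n)$. Aldous' criterion gives tightness of $\Theta_n(\cdot\,T_n)$ and of its quadratic variation.

For $t\ge\tau$, put $\vartheta(t)=\mathbb E[X_n(t)\mid\mathfrak F_{t-\tau}]$. By (3.2),
$$\vartheta(t)-\Theta_n(t)=\xi_n(t)-\Theta_n(0)+\int_0^{t-\tau}\big(\varrho_np_n(t-r)-1\big)\,d\Theta_n(r)-\big[\Theta_n(t)-\Theta_n(t-\tau)\big].$$
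By (A.2) and (A.3), the last two terms have second moment $O(\tau/T_n)$. So $\vartheta(t)-\Theta_n(t)\to0$ in $L^1$ for $t=sT_n$, $s>0$.

Now put
$$D(t)=\frac1N\int_0^\tau p_n(r)^2\,\bar g_n(t-r)\,dr.$$
This is the quadratic variation of a martingale running from $\vartheta(t)$ to $X_n(t)$, so it is bounded in $L^2$. The variables $D(t)-\mathbb E[D(t)\mid\mathfrak F_{t-\tau}]$ are uncorrelated at lags of at least $\tau$. Using Fubini's theorem and the bound on increments above, we find, with errors in $L^1$,
$$\langle\Theta_n\rangle_{sT_n}=\frac1{T_n}\int_\tau^{sT_n}D(t)\,dt+o(1)=\frac1{T_n}\int_\tau^{sT_n}\operatorname{Var}\big(X_n(t)\mid\mathfrak F_{t-\tau}\big)\,dt+o(1).$$

If $\ell<\infty$, then (5.1) and (5.2) with $f(x)=x^2$ show that the conditional variance is $\ell H(\ell,\vartheta(t))+o(1)$. If $\ell=\infty$, then (3.9) shows that it is $\vartheta(t)(1-\vartheta(t))$, up to an error that vanishes after integration. In both cases every limit point solves the well-posed martingale problem claimed in (b). ∎

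## 6 Proofs: After partial clustering

### 6.1 The case $\frac12<\gamma<1$

*Proof of Theorem 2.5(a).*

**Step 1: Limit points.** Put
$$\mathcal M_n(s)=T_n^{\gamma-1}m_n(sT_n),\qquad\tilde k_n(s)=T_n^{1-\gamma}p_n(sT_n).$$
By Appendix A, $\tilde k_n\to k_b$ pointwise and in $L^2_{\rm loc}$. By (3.3),
$$\mathbb E\big[(\mathcal M_n(\zeta+\delta)-\mathcal M_n(\zeta))^2\big]\le\frac1{4\tilde k_n(\delta)^2}$$
for bounded stopping times $\zeta$. Since $k_b(0+)=\infty$, Aldous' criterion gives tightness. Every limit point $\mathcal M$ is a continuous square-integrable martingale.

For $\chi\in C^1$, integration by parts shows that $\chi*d\mathcal M$ is a continuous function of $\mathcal M$. Approximating $k_b$ by such kernels and using (4.2), we get joint convergence of $X_n(\cdot\,T_n)$ to $X=\theta+k_b*d\mathcal M$ in $L^2_{\rm loc}$.

Since $\ell_n(T_n)\asymp T_n^{2\gamma-1}/N\to\infty$, (3.9) gives (2.3). The convergence of $\Theta_n$ follows from (3.2) and $T_n^{1-\gamma}/\varrho_n\to k_b(\infty)$.

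**Step 2: Uniqueness.** Let $\mathcal M$ satisfy (2.3), and let $z$ be its lift (4.1) for $k=k_b$. For a.e. $s$, the integral $\int_0^sk_b(s-r)^2d\langle\mathcal M\rangle_r$ is the quadratic variation of a $[0,1]$-valued martingale. So all its moments are bounded, uniformly in $s$.

We have $k^\epsilon\le Ck_b$ on $(0,S]$. By the Burkholder-Davis-Gundy inequality and continuity, all moments of the variables $z_u(s)$ are therefore bounded, uniformly in $\epsilon$, $u$ and $s\le S$. By (4.2), $z_A\to X$ in $L^2(ds\times\mathbb P)$. Hence
$$\mathsf e(s)=\|z_A(s)(1-z_A(s))\|_{L^2(\mathbb P)}\quad\text{satisfies}\quad\int_0^S\mathsf e(s)\,ds\to0\quad\text{as }\epsilon\to0.$$

Fix $s_1,\dots,s_l\le S$. At each time $s_j$, start a $Q^\epsilon$-chain in state $A$, independently of $\mathcal M$, and run it backwards in time. Merge two chains as soon as both are in $A$. Let $\#$ be the number of chains left at time $0$.

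At time $r$, consider the product of the coordinates $z_u(r)$ over the current states $u$ of the chains, multiplied by $\prod_{j:s_j<r}z_A(s_j)$. Between mergers, at most one of the coordinates $z_u(r)$ is active, so there is no Itô correction. In expectation, the drift $Q^\epsilon z$ cancels against the jumps of the chains.

A merger at time $r$ replaces $z_A(r)^2$ by $z_A(r)$. By Hölder's inequality, this changes the expectation over $\mathcal M$ by at most $C\mathsf e(r)$. Dynkin's formula therefore gives
$$\Big|\mathbb E\prod_jz_A(s_j)-\mathbb E\,\theta^{\#}\Big|\le C\,\mathbb E\sum_{\text{mergers at times }r\ge0}\mathsf e(r).$$

There are at most $l-1$ mergers, and a common shift of the $s_j$ shifts all merger times. So the integral of the right-hand side over $[0,S]^l$ is at most $C\int_0^S\mathsf e$, which tends to $0$. Thus, in $L^1([0,S]^l)$,
$$\mathbb E\prod_jX(s_j)=\lim_{\epsilon\to0}\mathbb E\,\theta^\#.$$
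The right-hand side does not depend on $\mathcal M$. This determines the law of $X$, and hence that of $(X,\mathcal M)$, as in Section 4.3.

**Step 3: Fixation.** Let $b>0$. Integrating $\operatorname{Var}X(s)=\theta(1-\theta)$ over $[0,S]$ gives
$$\theta(1-\theta)=\int_0^S\Big(\frac1S\int_0^{S-r}k_b^2\Big)\,d\,\mathbb E\langle\mathcal M\rangle_r.$$
The bounded martingale $\Theta$ has $\mathbb E\langle\Theta\rangle_\infty<\infty$. Letting $S\to\infty$, dominated convergence gives $\operatorname{Var}\Theta(\infty)=\theta(1-\theta)$. Hence $\Theta(\infty)\in\{0,1\}$. ∎

### 6.2 The case $\gamma=1$

*Proof of Theorem 2.5(b).* Fix $q>q_0$, and put $T_n=(\beta_n^*)^q$ and $\mathcal M_n(s)=m_n(sT_n)/\varrho_n(T_n)$. By (A.4) and (3.3), $\mathbb E\mathcal M_n(2)^2$ is bounded. By (A.4) and (4.2),
$$X_n(\cdot\,T_n)-\theta-\mathcal M_n\to0\quad\text{in }L^2([0,2]\times\Omega).$$

Since $q>q_0$, we have $\ell_n(T_n)\asymp T_n/(N\varrho_n(T_n)^2)\to\infty$. So (3.9) gives $\mathbb E\mathcal M_n(s)^2\to\theta(1-\theta)$ in $L^1[0,2]$. By monotonicity, this convergence holds for every $s\in(0,2)$.

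Consequently $\mathcal M_n(1)-\mathcal M_n(s)\to0$ in $L^2$ for these $s$. It follows that the distance from $\theta+\mathcal M_n(1)$ to $\{0,1\}$ tends to $0$ in probability.

Now $\varrho_n(T_n)/\varrho_n\to q\wedge1$. So every finite-dimensional limit point is a martingale with mean $\theta$, whose value at $q$ is either $\theta-(q\wedge1)\theta$ or $\theta+(q\wedge1)(1-\theta)$. With two possible values at each time, the martingale property determines all conditional laws given the past. The process in the statement is such a martingale. ∎

## Appendix A. The probability of being active

The Laplace transform of $p_n$ is $1/\Phi_n$, where
$$\Phi_n(\lambda)=\lambda\Big(1+\sum_{m\le M_n}\frac{K_me_m}{\lambda+e_m}\Big).$$
Since $p_n$ is non-increasing,

$$p_n(t)\le\frac C{t\,\Phi_n(1/t)}\le C\Big(1+\sum_{m\le M_n,\ e_mt\ge1}K_m\Big)^{-1}.\tag{A.1}$$

We also use that, for monotone functions, convergence of Laplace transforms implies convergence at the continuity points of the limit.

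**Case (i).** The functions $k_n$ are uniformly bounded, and their Laplace transforms tend to $1/\lambda$. So $k_n\to1$ in $L^2_{\rm loc}$.

**The case $\gamma<1$.** Here $\varrho_n\sim c_K(\beta_n^*)^{1-\gamma}/(1-\alpha)$. Let $T_n\to\infty$ with $T_n/\beta_n^*\to b<\infty$. A Riemann sum with $m=(c_eT_n/v)^{1/\beta}$ gives $T_n^\gamma\Phi_n(\lambda/T_n)\to\Psi_b(\lambda)$. Hence
$$T_n^{1-\gamma}p_n(sT_n)\to k_b(s),\qquad s>0,$$
and $k_b$ is completely monotone and positive. Together with (A.1), this yields

$$p_n(t)\le C\max(t^{\gamma-1},\varrho_n^{-1}),\qquad p_n(t)\asymp t^{\gamma-1}\quad\text{for }1\le t\le\beta_n^*.\tag{A.2}$$

For $\gamma>\frac12$, dominated convergence gives convergence in $L^2_{\rm loc}$, and $k_b$ is admissible. For $T_n=\beta_n^{**}$ we have $\sqrt{T_n/N}=T_n^{1-\gamma}$. This proves case (iii).

The non-zero roots of $\Phi_n$ lie to the left of $-\min_{m\le M_n}e_m\le-c/\beta_n^*$. Therefore

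$$0\le p_n(t)-\varrho_n^{-1}\le Cp_n(\beta_n^*)\,e^{-ct/\beta_n^*},\qquad t\ge\beta_n^*.\tag{A.3}$$

For $T_n=\varrho_n^2N$, it follows that
$$\int_0^\infty(k_n-1)^2\,ds=\frac1N\int_0^\infty(p_n-\varrho_n^{-1})^2\,dt\le C\ell_n^*.$$
This proves case (ii).

**The case $\gamma=1$.** For any $T_n\to\infty$ we have $T_n\Phi_n(\lambda/T_n)\sim\lambda\varrho_n(T_n)$. Distinguishing $s\ge T_n^{-1/2}$ and $s<T_n^{-1/2}$ in (A.1) gives
$$\varrho_n(T_n)\,p_n(sT_n)\le C(1+\log_+(1/s)).$$
Hence

$$\varrho_n(T_n)\,p_n(\cdot\,T_n)\to1\quad\text{pointwise and in }L^2_{\rm loc}.\tag{A.4}$$

For $T_n=\varrho_n(N)^2N$ we have $\varrho_n(T_n)\sim\varrho_n(N)$ and $\varrho_n(N)/\varrho_n\to q_0\wedge1$. This proves case (iv).

## Appendix B. A criterion for uniform coexistence

Let $a$ be symmetric. Let $\lambda_1\le\dots\le\lambda_{N-1}$ be the non-zero eigenvalues of minus the migration generator on $\mathbb G_n$. Suppose that, for some $\varsigma>0$,
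$$\#\{l:\lambda_l\le\delta\}\le CN\delta^\varsigma\qquad\text{for all }n\text{ and }\delta.$$
For finite-variance walks on the tori of $\mathbb Z^d$, this holds with $\varsigma=d/2$.

**Proposition B.1.** Assumption 1 holds in each of the following cases.

1. $\varsigma>1$, for any seed-bank.
2. $\gamma<1$, $\varsigma>2-1/\gamma$ and $N^{-1}\sum_l\lambda_l^{-1}=o(\varrho_n)$.

*Proof.* Fourier transformation gives
$$\varepsilon_n(L)=\frac1N\sum_l\int_L^\infty p_{n,\lambda_l}(t)^2\,dt.$$
Here $p_{n,\lambda}$ is the return probability of the colour chain killed at rate $\lambda$ in $A$. It is non-increasing, is at most $p_n$, and has integral $1/\lambda$. So $p_{n,\lambda}(t)\le1/(\lambda t)$. Also, $N^{-1}\sum_l\lambda_l^{-s}$ is bounded for $0\le s<\varsigma$.

In case 1, use $\int_L^\infty p_{n,\lambda}^2\le\lambda^{-1}(\lambda L)^{-\eta}$ with $0<\eta<(\varsigma-1)\wedge1$.

In case 2, (A.2) gives, for $s\in[0,2]$,
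$$p_{n,\lambda}(t)^2\le C\lambda^{-s}t^{2\gamma-2-s\gamma}+Cp_{n,\lambda}(t)/\varrho_n.$$
Choose $s<\varsigma$ with $s>2-1/\gamma$, and integrate. ∎

On $\mathbb Z^d$, the inequality $\varsigma>2-1/\gamma$ is the coexistence criterion in [GH23]. The last condition in case 2 is automatic in Theorem 2.3(iii) and Theorems 2.4 and 2.5(a), because $\lambda_l\ge c(l/N)^{1/\varsigma}$.

For slow growth, some such condition is necessary. Take simple random walk on $\mathbb Z$ with $\gamma<\frac23$, so that the untruncated system exhibits coexistence. At every fixed truncation depth, the system on $\mathbb Z$ clusters [GHO22].

A diagonal argument then gives $M_n\to\infty$ and $1\ll t_n\ll N$ with $\mathbb E[x_0(1-x_0)(t_n)]\to0$, while $X_n(t_n)\to\theta$. So local convergence to $\nu_\theta$ fails. In particular, for recurrent migration the slow growth theorem of [GH23] needs a lower bound on $M_n$.

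## References

[ACPPS24] E. Abi Jaber, C. Cuchiero, L. Pelizzari, S. Pulido and S. Svaluto-Ferro. Polynomial Volterra processes. arXiv:2403.14251.

[AE19] E. Abi Jaber and O. El Euch. Multifactor approximation of rough volatility models. *SIAM J. Financial Math.* 10, 2019.

[CFG96] J.T. Cox, K. Fleischmann and A. Greven. Comparison of interacting diffusions and an application to their ergodic theory. *Probab. Theory Relat. Fields* 105, 1996.

[CG90] J.T. Cox and A. Greven. On the long term behavior of some finite particle systems. *Probab. Theory Relat. Fields* 85, 1990.

[CGS95] J.T. Cox, A. Greven and T. Shiga. Finite and infinite systems of interacting diffusions. *Probab. Theory Relat. Fields*, 1995.

[DG22] A. Dunlap and Y. Gu. A forward-backward SDE from the 2D nonlinear stochastic heat equation. *Ann. Probab.* 50, 2022.

[DGr23] A. Dunlap and C. Graham. Renormalization flow for the 2D nonlinear stochastic heat equation: pointwise statistics and universality. arXiv:2308.11850.

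[EF96] S.N. Evans and K. Fleischmann. Cluster formation in a stepping-stone model with continuous, hierarchically structured sites. *Ann. Probab.* 24, 1996.

[F64] A. Friedman. *Partial Differential Equations of Parabolic Type*. Prentice-Hall, 1964.

[GH23] A. Greven and F. den Hollander. Spatial populations with seed-bank: finite-systems scheme. *Electron. J. Probab.* 28, 2023. arXiv:2209.10086.

[GHO22] A. Greven, F. den Hollander and M. Oomen. Spatial populations with seed-bank: well-posedness, duality and equilibrium. *Electron. J. Probab.* 27, 2022.

[Ha23] Y. Hamaguchi. Weak well-posedness of stochastic Volterra equations with completely monotone kernels and non-degenerate noise. arXiv:2310.16030.

[Hu26] F. Huber. When does pathwise uniqueness fail for stochastic Volterra equations? A kernel criterion and the Mytnik-Salisbury threshold. arXiv:2612.11270.

[J23] L. Jiao. Wright-Fisher diffusion and coalescent with a continuum of seed-banks. arXiv:2307.07110.

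[LXY26] P.-S. Li, J. Xiong and X. Yang. Well-posedness and particle approximation for a stochastic heat equation with density-dependent branching noise. arXiv:2612.06210.

[XZ26] J. Xiong and J. Zheng. Pathwise nonuniqueness for fractional Volterra equations in the subcritical regime. arXiv:2612.05782.
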